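# On the reconstruction problem for Milnor K-rings of global fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finitely generated field of transcendence degree at least two can be recovered functorially from its Milnor K-ring. We prove that no global field can be so recovered. Its Milnor ring always has $2^{\aleph_0}$ automorphisms fixing any given finite set, and these do not respect its valuations. We also classify the Milnor rings of all global function fields with constant field $\mathbb F_2$, and of a family of number fields. It follows that arbitrarily many non-isomorphic number fields can share one Milnor ring.

## Introduction

Let $K$ be a field and $K^M_*(K)$ its Milnor ring, the tensor algebra of $K^\times$ modulo the elements $a\otimes(1-a)$. An isomorphism of graded rings $K^M_*(K)\to K^M_*(K')$ amounts to a group isomorphism $\theta:K^\times\to K'^\times$ which *preserves relations*: a sum $\sum\{a_i,b_i\}$ vanishes in $K_2(K)$ exactly when $\sum\{\theta a_i,\theta b_i\}$ vanishes in $K_2(K')$. Field isomorphisms have this property, and so does $a\mapsto a^{-1}$.

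The *reconstruction problem* asks whether $K^M_*(K)$ determines $K$, and whether it does so functorially (Cadoret–Pirutka [3, Question 1]). Bogomolov and Tschinkel [2] gave a positive answer for function fields of dimension at least two over algebraically closed fields of characteristic zero. Cadoret and Pirutka extended this to all algebraically closed or finite constant fields, and observed that the answer is negative for solvably closed subfields of $\overline{\mathbb Q}$. Topaz [14, Theorem 5.7] treated all finitely generated fields of absolute transcendence degree at least two. For these, every $\theta$ comes from a field isomorphism, up to inversion and modulo constants. The positive results rest on algebraic dependence and do not reach global fields.

Here we show that functorial reconstruction fails for *every* global field, even after finitely many elements have been marked (Theorem 1). We then decide when two Milnor rings are isomorphic, for all function fields over $\mathbb F_2$ and for a family of number fields (Theorem 2). In these cases the ring records only the wild kernel and the signature.

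Both proofs add one place at a time. Such constructions were used for Hilbert symbols of order two by Perlis, Szymiczek, Conner and Litherland [10], and for two-step nilpotent Galois groups by Koymans and Pagano [7], whose back-and-forth argument is the closest precedent. As in Kisilevsky–Sonn [6], each new place is controlled by its Frobenius in a field generated by radicals of units, and the independence of successive extensions is read off from their ramification. Two further ingredients are needed for the integral ring. The primary components of one place must be sent to different places, and the part of $K_2$ that no Hilbert symbol detects must be controlled.

## Automorphisms of the Milnor ring

Let $K$ be a global field with absolute Galois group $G$. Write $\mu$ for its group of roots of unity, $w=|\mu|$, and $U_S$ for the $S$-units. Local reciprocity maps are denoted $\operatorname{rec}_v$. For an abelian group $A$, the cokernel of multiplication by $n$ is $A/n$. By Moore's theorem [4], the Hilbert symbols give an exact sequence
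$$0\to W\to K_2(K)\to\bigoplus_{v\text{ not complex}}\mu(K_v)\to\mu\to0 .$$
The *wild kernel* $W=W(K)$ is finite, of order prime to the characteristic when that is positive [1, 5].

**Theorem 1.** *Let $K$ be any global field and $S_0$ a sufficiently large finite set of places. For every finite $S\supseteq S_0$ there is an $N\ge1$ with the following property: every automorphism of $U_S$ which is the identity on $U_{S_0}$ and on $U_S/N$ extends to an automorphism of the graded ring $K^M_*(K)$.*

**Corollary 1.** *Let $E\subset K^\times$ be finite and let $v$ be a finite place. There are $2^{\aleph_0}$ automorphisms $\theta$ of $K^M_*(K)$ which fix $E$ and for which neither $v\circ\theta$ nor $-v\circ\theta$ is a valuation.*

*Proof.* Let $S_0$ contain $v$, the support of $E$, and at least three finite places. Add one finite place to get $S$, so that $U_S=U_{S_0}\times\langle b\rangle$. Extend the automorphism $b\mapsto bz^N$, where $z\in U_{S_0}$ and $v(z)\ne0$. Then $v\circ\theta$ differs from $v$ but agrees with it on $U_{S_0}$, so it is not a valuation up to sign.

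The same construction shows that the automorphism group, a closed subgroup of the symmetric group of $K^\times$, is not discrete. Hence every neighbourhood of $\theta$ has $2^{\aleph_0}$ elements. ∎

We now set up the language for the proof. Fix the following data:

- a finite set $P$ of primes different from the characteristic, containing the divisors of $w$ and every $\ell$ such that $\mu_\ell\subset K_v$ for some $v\mid\ell$;
- a finite nonempty set $S_0$ of places, containing the archimedean places and those above $P$, with $S_0$-class number prime to $P$;
- an integer $D$ whose set of prime divisors is $P$, divisible by $w$ and by the $P$-part of $|\mu(K_v)|$ for all non-complex $v\in S_0$.

Each non-complex place $v$ has a *principal component*, also denoted $v$, whose group $C_v$ is the $P$-part of $\mu(K_v)$. For each prime $\ell\notin P$ dividing $|\mu(K_v)|$ it has an *ordinary component* $j=(v,\ell)$, whose group $C_j$ is the $\ell$-part of $\mu(K_v)$. Put $m_j=|C_j|$ and
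$$n_j=m_j\ \ (j\text{ ordinary}),\qquad n_v=D\ \ (v\in S_0),\qquad n_v=m_vD/w\ \ (v\notin S_0).$$
The group $V_j=K_v^\times/n_j$ carries the Hilbert symbol $h_j:V_j\times V_j\to C_j$ of order $m_j$.

All components other than the principal ones in $S_0$ are tame. For these, if $m_j\mid v(a)$, then
$$h_j(a,b)=\rho_j(a)^{v(b)},\qquad \rho_j(a)=\operatorname{Fr}_v(a^{1/m_j})/a^{1/m_j},$$
and $\rho_j$ identifies the unit part of $V_j$ with $C_j$.

For a finite set of components $I\supseteq S_0$, localization and valuations define
$$\delta_I:K^\times\to\Delta_I=\bigoplus_{j\in I}V_j\oplus\bigoplus_{j\notin I}\mathbb Z/n_j,\qquad N_I=K^{\times D}\cap\ker\delta_I .$$
Call a finite place $u$ *$\ell$-light* if $Nu\not\equiv1 \pmod{\ell w}$.

**Lemma 1.** *a) Let $\ell$ be a prime, $\Sigma\supseteq S_0$ a finite set of places, and $n$ an integer not divisible by the characteristic. Every element of $\prod_{u\in\Sigma}K_u^\times/n$ comes from some $c\in K^\times$ whose divisor outside $\Sigma$ involves only $\ell$-light places.*

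*b) $\delta_I(K^{\times D})=D\Delta_I$.*

*c) For every prime $\ell\notin P$, the image of $N_I$ in $K^\times/\ell$ is infinite.*

*Proof.* a) Divide the idele class group by the $n$-th powers at $\Sigma$ and the units outside $\Sigma$. The quotient is the Galois group of a finite abelian extension, and we must show that the light places generate it. If $\ell$ is the characteristic, all places are light. Otherwise $K(\mu_{\ell w})\neq K$. Since the complement of a proper subgroup generates $G$, Chebotarev's theorem applies.

b) The group $\Delta_I$ is torsion, so it suffices to reach $Dy$ for $\ell$-primary $y$. By a), there is $c$ such that the $\ell$-part of $\delta_I(c)-y$ is supported at light places outside $S_0$. There the $\ell$-part of $n_j$ divides $D$. So $Dy$ is the $\ell$-part of $\delta_I(c^D)$, hence a multiple of it.

c) Let $u\notin S_0$ be a light place carrying no component of $I$. By a), there is $c$ with $u(c)$ prime to $\ell$ and $\delta_I(c)$ of order prime to $\ell$. (In characteristic $\ell$ any uniformizer will do.) A power of $c$ with exponent prime to $\ell$ lies in $N_I$. There are infinitely many such $u$. ∎

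Call a subgroup $\Gamma\subset K^\times$ *pure* if it is finitely generated and $K^\times/\Gamma$ is torsion-free. Then $\mu\subset\Gamma$ and $K^\times/\Gamma$ is free abelian.

**Lemma 2.** *Let $\Gamma$ be pure and $d\ge1$, and suppose $b\notin\Gamma K^{\times\ell}$ for all primes $\ell\mid d$. Let $N\subset K^{\times d}$ be a subgroup with infinite image in $K^\times/\ell$ for all primes $\ell\nmid d$. Then for some $n\in N$ the product $\Gamma\times\langle bn\rangle$ is direct and pure.*

*Proof.* Let $A$ be the free group obtained from $K^\times/\Gamma$ by dividing out the saturation of $\langle b\rangle$. The image of $N$ lies in no $\ell A$ with $\ell\nmid d$. One nonzero element deals with almost all $\ell$, so the same holds for a finitely generated subgroup of $N$. By elementary divisors it holds for a single element $n$. Then $bn$ is divisible by no prime in $K^\times/\Gamma$. ∎

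A *frame* is a pair $(\Gamma,I)$ with $\Gamma$ pure, such that $n_j$ divides $v(\Gamma)$ for every component $j\notin I$ at a place $v$. Let $S(I)$ be the set of principal components in $I$. The frame is *full* if $\Gamma K^{\times D}=U_{S(I)}K^{\times D}$.

A *matching* of frames $(\Gamma,I)$ and $(\Gamma',I')$, possibly in different fields, consists of:

- an isomorphism $\theta:\Gamma\to\Gamma'$;
- a bijection $j\mapsto j'$ from $I$ to $I'$ respecting the two kinds of components;
- isomorphisms $\varphi_j:V_j\to V_{j'}$ and $C_j\to C_{j'}$, compatible with the Hilbert symbols, with $\varphi_j(a)=\theta a$ for $a\in\Gamma$.

**Lemma 3.** *Consider a class of matchings of full frames, all of which preserve relations. Suppose that, on either side, each member can be extended within the class*

*(E1) to $(\Gamma,I\cup\{j\})$, for any ordinary $j\notin I$;*

*(E2) to any frame $(\Gamma\times\langle b\rangle,I\cup\{v\})$ with $v\notin S(I)$ and $v(b)$ prime to $D$.*

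*Then each member extends to an isomorphism of Milnor rings.*

*Proof.* The frames in (E1) and (E2) are again full. By alternating between the two sides, it is enough to extend $\theta$ to $U_S$ for any finite $S\supseteq S(I)$ with $\Gamma\subset U_S$. First add all ordinary components at $S$. If $D=1$, adjoin a basis of a complement of $\Gamma$ by (E2), using arbitrary places $v$.

Otherwise write $S\setminus S(I)=\{v_1,\dots,v_k\}$. By fullness and the condition on the class number, these valuations give $(U_S/\Gamma)/D\cong(\mathbb Z/D)^k$. So a complement of $\Gamma$ has rank $k$. It has a basis $b_1,\dots,b_k$ with $v_l(b_i)=0$ for $l>i$, and then $v_i(b_i)$ is prime to $D$. Apply (E2) to the pairs $(b_i,v_i)$ in turn. ∎

To handle the wild kernel we use duality. Let $Q$ be a finite set of primes different from the characteristic, and put
$$\mathbb Z_Q(1)=\prod_{\ell\in Q}\mathbb Z_\ell(1),\qquad M=\operatorname{Hom}_{\rm cont}(\mathbb Z_Q(1),\mathbb Q/\mathbb Z).$$
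Let $\kappa_a:G\to\mathbb Z_Q(1)$ be a Kummer cocycle of $a\in K^\times$. Let $Y\subset H^1(G,M)$ consist of the everywhere locally trivial classes.

Take a cocycle $\psi$ representing an element of $Y$. For each place choose a decomposition group $G_v$ and $t_v\in M$ with $\psi=dt_v$ on $G_v$. Since $H^2(G,\mathbb Q/\mathbb Z)=0$ by a theorem of Tate [12, Theorem 4], we have $\psi\cup\kappa_a=d\eta$ for a $Q$-primary cochain $\eta$. Explicitly,
$$\eta(gh)=\eta(g)+\eta(h)-\psi(g)\big(g\kappa_a(h)\big).\tag{1}$$
Then $\xi_v=\eta-t_v\circ\kappa_a$ is a character of $G_v$, unramified for almost all $v$. Put
$$F_\psi(a,b)=\sum_v\xi_v(\operatorname{rec}_vb).$$
By the reciprocity law this is independent of $\eta$, and it is bilinear. Changing $(G_v,t_v)$ changes it only by a character of $\mu(K_v)$ evaluated at the Hilbert symbol of $a,b$ at $v$.

We use the following known fact.

> *The rule $\langle\psi,\sum\{a_i,b_i\}\rangle=\sum F_\psi(a_i,b_i)$, for sums lying in $W$, is well defined and is a perfect pairing between $Y$ and the $Q$-part of $W$.*

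Indeed, Tate's theorem [13, Theorem 5.4] identifies the $Q$-part of $W$ with the locally trivial classes in $H^2$ with coefficients $\mathbb Z_Q(2)$, symbols becoming cup products (see also [11]). The rule above is the cochain formula for the Poitou–Tate pairing [8, I.4].

In particular $F_\psi$ factors through $K_2(K)$. If $\psi=ds$ with $s\in M$, we may take $\eta=s\circ\kappa_a$, and so
$$F_\psi(a,b)=\sum_v(s-t_v)\big((a,b)_v\big).\tag{2}$$
Here $(a,b)_v$ is the Hilbert symbol with values in the $Q$-part of $\mu(K_v)$, whose dual is $M^{G_v}$.

**Lemma 4.** *Let finitely many $\psi_i$ as above and $x_k\in K^\times$ be given, with $d\eta_{ik}=\psi_i\cup\kappa_{x_k}$. Let $\Sigma$ be a sufficiently large finite set of places and $n$ a product of primes in $Q$. Let $v'\notin\Sigma$ have Frobenius $g$. Suppose $h\in G$ fixes $K^{\rm ab}$ and all $\psi_i(h)$ and $\kappa_{x_k}(h)$ vanish.*

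*If $v''\notin\Sigma\cup\{v'\}$ has Frobenius close enough to $gh$, we may take $t_{i,v''}=t_{i,v'}$. There is then $c\in K^\times$, an $n$-th power at each place of $\Sigma$, with divisor $v''-v'$ outside $\Sigma$, such that $F_{\psi_i}(x_k,c)=\eta_{ik}(h)$ for all $i,k$.*

*Proof.* Take $\Sigma$ with trivial $\Sigma$-class group and such that all the cochains are unramified outside $\Sigma$. Enlarge $n$ so that it kills all the characters $\xi_u$ with $u\in\Sigma$.

The places $v'$ and $v''$ have the same Frobenius in the maximal abelian extension of exponent $n$ unramified outside $\Sigma$. Class field theory therefore provides $c$. Only $v'$ and $v''$ contribute to $F_{\psi_i}(x_k,c)$. Their total is $\eta_{ik}(gh)-\eta_{ik}(g)$, which equals $\eta_{ik}(h)$ by (1). ∎

**Proof of Theorem 1.** Take $P$ nonempty and containing the divisors of $|W|$, and let $Q=P$. Choose cocycles $\psi_1,\dots,\psi_r$ generating $Y$, and write $F_i=F_{\psi_i}$. For formal integer combinations of the $\psi_i$, the elements $t_v$ are extended linearly.

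Let $S_0$ have class number one and contain the places ramified in a finite Galois extension through which the $\psi_i$ factor. Adjoin to this extension all $P$-power roots of all elements of $U_0=U_{S_0}$. The resulting field $\Omega$ is unramified outside $S_0$.

Fix generators $z_k$ of $U_0$, and fix $(G_u,t_{i,u})$ for $u\in S_0$. Let $\mathcal B$ be the group of formal combinations $B=\sum n_{ik}\,\psi_i\cup\kappa_{z_k}$ which are coboundaries on $\operatorname{Gal}(\Omega/K)$. It is free of finite rank, so we may write $B=d\eta_B$ on $\operatorname{Gal}(\Omega/K)$ with $\eta_B$ linear in $B$. Let $\xi_u^B$ be the corresponding local characters.

Choose $D$ so that $D/w$ kills all $\psi_i$, all $\eta_B$, and all $\xi^B_u$ with $u\in S_0$. For $u\notin S_0$, the equation $(\operatorname{Fr}_u-1)t_{i,u}=\psi_i(\operatorname{Fr}_u)$ shows that $n_u$ kills $t_{i,u}$. Hence it kills the unramified character $\xi_u^B$.

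For each product $m$ of primes in $P$, fix a finite Galois extension $\Omega_m\subset\Omega$ of $K$ through which the $\psi_i$ and $\eta_B$ factor. We require it to contain the $mD$-th roots of all elements of $U_0$, and the maximal abelian subextension of $\Omega/K$ of exponent $D$.

Consider the matchings of full frames of $K$ which satisfy the following conditions.

1. $U_0\subset\Gamma$, and the matching is the identity on $U_0$ and at the principal components in $S_0$.
2. For $u\in S(I)\setminus S_0$, we have $m_{u'}=m_u=m$. Decomposition groups are chosen whose Frobenius elements agree on $\Omega_m$, and $t_{i,u'}=t_{i,u}$. The map $C_u\to C_{u'}$ is the identity of $\mu_m$, and $\varphi_u$ preserves valuations modulo $n_u$.
3. $F_i(\theta a,\theta b)=F_i(a,b)$ for $a,b\in\Gamma$, each side being computed with its own choices.

Choices outside $S(I)$ and $S(I')$ do not affect condition 3. A sum of symbols vanishes exactly when all $h_j$ and $F_i$ vanish on it, so these matchings preserve relations.

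The automorphisms in the theorem are such matchings. Indeed, take for $I=I'$ all components at $S$, and let $N$ kill the $V_j$ for $j\in I$ and the values of the $F_i$ on $U_S\times U_S$. It remains to verify (E1) and (E2).

*(E1).* Let $j=(v,\ell)$ and $m=m_j$, and let $G_\infty$ be the absolute Galois group of $K(\mu_{\ell^\infty})$. Some element of the abelian group $G/G_\infty$ acts nontrivially on $\mu_\ell$, so $H^1(G/G_\infty,\mu_m)=0$. As $\Gamma'$ is pure, the Kummer map $G_\infty\to\operatorname{Hom}(\Gamma',\mu_m)$ is onto.

Chebotarev's theorem now gives $j'=(v',\ell)\notin I'$ with $m_{j'}=m$ and $\rho_{j'}\theta=\rho_j$. Define $\varphi_j$ on units through $\rho_j$ and $\rho_{j'}$, and send a uniformizer to a uniformizer.

*(E2).* Put $m=m_v$ and write $\Gamma=U_0\times\langle a_1,\dots,a_s\rangle$, with $a_k'=\theta a_k$. For $\ell\in P$, every combination of the $a'_k$ that is nontrivial modulo $\ell$ has valuation prime to $\ell$ somewhere outside $S_0$. Since $\Omega$ is unramified there, the Kummer map
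$$(\kappa_{a'_k})_k:G_\Omega\to\mathbb Z_P(1)^s\quad\text{is onto.}\tag{3}$$

*Step 1: the new place.* Let $R$ be the maximal abelian extension of $K$ of exponent $D$ unramified outside $S(I')$. We seek $g\in G$ which agrees with $\operatorname{Fr}_v$ on $\Omega$, satisfies $\kappa_{a'_k}(g)=\rho_v(a_k)$ in $\mu_m$, and satisfies
$$v(b)\lambda(g)+\sum_{u\in S(I)}\lambda(\operatorname{rec}_{u'}\varphi_ub)=0\tag{4}$$
for all characters $\lambda$ of $\operatorname{Gal}(R/K)$.

By (3) the first two conditions can be met, and they determine $g$ on $\Omega'=\Omega(a_1'^{1/m},\dots,a_s'^{1/m})$. Since $v(b)$ is prime to $D$, it suffices to check (4) for characters of $R\cap\Omega'$.

On $\operatorname{Gal}(\Omega'/\Omega)=\mu_m^s$ such a character is invariant under conjugation, hence killed by $w$. So it is the sum of a character $\lambda_0$ of $\operatorname{Gal}(\Omega/K)$ killed by $D$ and a Kummer character of exponent $w$ attached to some $\theta a$. By conditions 1 and 2, equation (4) for $\lambda_0$ is the Artin reciprocity law for $b$. For the Kummer character it is the Hilbert reciprocity law for $(a,b)$. Thus $g$ exists.

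Let $x_k$ run through the $z_k$ and the $a'_k$, and choose $\eta_{ik}$ and $\Sigma\supseteq S(I')$ as in Lemma 4. Take $v'\notin\Sigma$ with Frobenius close to $g$, and put $t_{i,v'}=t_{i,v}$.

Let $y\in\Delta_{I'}$ have entries $\varphi_j(b)$ at $I'$, the entry $v(b)$ at $v'$, and zero elsewhere. By (4) and class field theory, there is $\beta\in K^\times$ with $\delta_{I'}(\beta)\equiv y \bmod D\Delta_{I'}$. By Lemma 1b we may assume $\delta_{I'}(\beta)=y$.

*Step 2: the error in the forms $F_i$.* Let $H\subset G_\Omega$ be the subgroup fixing $K^{\rm ab}$ and all $P$-power roots of the $a_k'$. By (1), $h\mapsto(\eta_{ik}(h))_{i,k}$ is a homomorphism on $H$. Call its finite image $J$. We claim that
$$\big(F_i(\theta^{-1}x_k,b)-F_i(x_k,\beta)\big)_{i,k}\in J.\tag{5}$$
By duality we must show that the vector (5) is annihilated by every integer family $(n_{ik})$ for which $\eta=\sum n_{ik}\eta_{ik}$ vanishes on $H$.

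Write $d\eta=B+\sum_k\phi_k\cup\kappa_{a'_k}$, where $B$ involves only the $z_k$ and each $\phi_k$ is a combination of the $\psi_i$. On $G_\Omega$ the cochain $\eta$ is a character trivial on $H$. So there it equals $\lambda+\sum s_k\circ\kappa_{a_k'}$, with $\lambda$ a character of $G$ and $s_k\in M$. For $\gamma\in G$ and $h\in G_\Omega$, formula (1) gives
$$\eta(\gamma h\gamma^{-1})=\eta(h)-\sum_k\phi_k(\gamma)\big(\gamma\kappa_{a'_k}(h)\big).$$
Comparing the two expressions and using (3), we get $\phi_k=ds_k$. The cochain $\eta-\lambda-\sum s_k\circ\kappa_{a'_k}$ then has coboundary $B$ and vanishes on $G_\Omega$. It therefore factors through $\operatorname{Gal}(\Omega/K)$, so $B\in\mathcal B$.

By (2), writing $t_{\phi_k,u}$ for the local trivializations of $\phi_k$,
$$\sum_{i,k} n_{ik}F_i(x_k,\beta)=\sum_u\xi^B_u(\operatorname{rec}_u\beta)+\sum_{k,u}(s_k-t_{\phi_k,u})\big(h_u(a'_k,\beta)\big).$$
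The same formula holds for $\theta^{-1}x_k$, $a_k$ and $b$. Only $S(I')\cup\{v'\}$, respectively $S(I)\cup\{v\}$, contributes. The two sums agree term by term, by conditions 1 and 2 and the choice of $v'$. This proves (5).

*Step 3: corrections.* The integer $v'(\beta)$ is prime to $P$, so (5) equals $v'(\beta)(\eta_{ik}(h))_{i,k}$ for some $h\in H$. Apply Lemma 4, with $n$ divisible by $n_u$ for all $u\in\Sigma$ and with $v''$ outside the support of $\beta$. Replace $v'$ by $v''$ and $\beta$ by $\beta c^{v'(\beta)}$. Now (5) is zero, and the $P$-part of $\delta_{I'}(\beta)$ is still correct.

By Lemma 1b, some $c_1$ corrects the prime-to-$P$ part. Multiply $\beta$ by $c_1^e$, where $e\equiv1$ modulo the order of $\delta_{I'}(c_1)$ and $e$ kills the $P$-primary values $F_i(x_k,c_1)$.

For $n\in N_{I'}$ all the symbols $\{x_k,n\}$ lie in $W$, so they vanish on a subgroup of finite index. By Lemmas 1c and 2, multiplying $\beta$ by an element of this subgroup makes $\Gamma'\times\langle\beta\rangle$ pure.

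Put $\theta b=\beta$. Define $\varphi_v$ by $b\mapsto\beta$, and on units through $\rho_v$ and $\rho_{v'}$. The identities $\{b,a\}=-\{a,b\}$ and $\{b,b\}=\{-1,b\}$ show that all Hilbert symbols and all $F_i$ are preserved. This proves (E2), and Lemma 3 completes the proof. ∎

## Fields with isomorphic Milnor rings

We next compare two different fields. Call a number field $K$ *admissible* if:

1. it has one place above $2$, the narrow class group of $\mathcal O_K[1/2]$ has odd order, and none of $-1,2,-2$ is a square in $K$;
2. for every odd prime $\ell$, no completion above $\ell$ contains $\mu_\ell$, and $\mu_{\ell^2}\not\subset K(\mu_\ell)$;
3. $[K(\mu_\ell):K]>2$ for every prime $\ell>3$ dividing $|W|$.

By condition 1 and Tate's exact sequence [13, Theorem 6.2], the real symbols give $K_2(\mathcal O_K[1/2])/2\cong\{\pm1\}^{r_1}$. The units $u$ of $\mathcal O_K[1/2]$ have all signatures, so the $2$-part of this $K_2$ is generated by the elements $\{-1,u\}$, which are killed by $2$. Hence $|W|$ is odd, and condition 2 gives $K_2(\mathcal O_K)\cong W\times\{\pm1\}^{r_1}$.

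**Theorem 2.** *a) Two global function fields with constant field $\mathbb F_2$ have isomorphic Milnor rings if and only if their wild kernels are isomorphic.*

*b) Two admissible number fields have isomorphic Milnor rings if and only if they have the same signature and isomorphic wild kernels.*

**Corollary 2.** *For every $n$ there are $n$ pairwise non-isomorphic number fields with isomorphic Milnor rings.*

From now on $K$ is a field as in Theorem 2. In case a) take $P=\emptyset$ and $D=w=1$, so that principal components play no role. In case b) take $P=\{2\}$ and $D=w=2$, and let $S_0$ consist of the dyadic place $\mathfrak d$ and the infinite places. This is allowed because condition 1 makes $U_{S_0}/2\to K_{\mathfrak d}^\times/2$ injective, so that $m_{\mathfrak d}=2$.

Let $T$ be the odd part of $K_2(K)$. Below, symbols are projected to $T$. We have
$$0\to W\to T\to\bigoplus_{j\text{ ordinary}}C_j\to0 .$$

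For an odd prime $\ell$ take $Q=\{\ell\}$ and identify $\mathbb Z_\ell(1)$ with $\mathbb Z_\ell$. Then $G$ acts on it by the cyclotomic character $\chi$, and on $M=\mathbb Q_\ell/\mathbb Z_\ell$ by $\chi^{-1}$. Since $M^G=0$, we have $Y[m]\subset H^1(G,M[m])$. For $\ell=3$ we have $M[3]=\mu_3$, so $Y[3]$ corresponds to a subgroup $Z\subset K^\times/3$. Write $\psi_z$ for the class attached to $z\in Z$.

Let $j=(v,\ell)$ be ordinary, with $m=m_j$ dividing $v(\Gamma)$. Choose a generator of $C_j$ and a lift $x_j\in T$ of it. The *type* of $j$ over $\Gamma$ is $(m,\rho,e)$, where $\rho=\rho_j:\Gamma\to\mathbb Z/m$ and $e=mx_j\in W/m$.

**Lemma 5.** *Let $\Gamma$ be finitely generated with $\Gamma/\ell\to K^\times/\ell$ injective. If $\ell=3$, assume $Z\subset\Gamma/3$. The types that occur are exactly those for which $m>1$ is a power of $\ell$ with $K(\mu_m)\ne K(\mu_{\ell m})$ and, if $\ell=3$,*
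$$\langle\psi_z,e\rangle=\pm\rho(z)/3\quad(z\in Z)\tag{6}$$
*with a sign independent of $z$. Each such type occurs infinitely often.*

*Proof.* Write $Nv=1+um$. For a cocycle $\psi$ killed by $m$, formula (2) applied to $m\psi=0$ gives
$$\langle\psi,e\rangle=-mt_v=u^{-1}\psi(\operatorname{Fr}_v).$$
Also $\rho(a)=\kappa_a(\operatorname{Fr}_v)$. This proves that (6) is necessary.

As in (E1), the groups $\Gamma/m$ and $Y[m]$ restrict injectively to groups of characters of $G_\infty$. A character lying in both transforms under conjugation by $\chi$ and by $\chi^{-1}$, so it is killed by $\chi^2-1$. For $\ell>3$ it is therefore zero. For $\ell=3$ it is killed by $3$, so it is some $\psi_z$.

Hence the image of $G_\infty$ in $\operatorname{Hom}(\Gamma,\mathbb Z/m)\times W/m$ is cut out by the relations $\psi_z=\kappa_z/3$ alone. These relations hold on the whole absolute Galois group of $K(\mu_m)$. So we can prescribe $\chi(g)=1+um$, for any $\ell$-adic unit $u$, together with any point of that image. Chebotarev's theorem finishes the proof. ∎

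**Lemma 6.** *Let $a_1,\dots,a_s$ be independent in $K^\times/\ell$, with valuations divisible by $n_j$ at all $j\notin I$. Then $n\mapsto(\{a_k,n\})_k$ maps $N_I$ onto $(W/\ell)^s$.*

*Proof.* After enlarging the list and $I$, we may apply Lemma 5. Suppose $\psi_k\in Y[\ell]$ satisfy $\sum\langle\psi_k,\{a_k,n\}\rangle=0$ for all $n\in N_I$. Put $B=\sum\psi_k\cup\kappa_{a_k}=d\eta$. This cocycle is bilinear on $G_\infty$.

Given $h\in G_\infty$, take $j\notin I$ whose type $(m,\rho,e)$ is given by the values of the $\kappa_a$ and the $\psi$ at $h$. By Lemma 1b there is $x\in K^{\times w}$ with $\delta_I(x)$ equal to $1$ at $j$ and $0$ elsewhere. Then $x^m\in N_I$ and $\{a_k,x^m\}\equiv\rho(a_k)e \bmod mW$. Hence $B(h,h)=0$.

Next let $h=[h_1,h_2]$ with $h_1,h_2\in G_\infty$. Apply Lemma 4 with $v'$, and hence $v''$, an $\ell$-light place. A power of $c$ with exponent prime to $\ell$ lies in $N_I$, so $\eta(h)=0$. By (1) this says $B(h_1,h_2)=B(h_2,h_1)$.

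Thus $B$ is alternating and symmetric on $G_\infty$, hence zero there. The $\kappa_{a_k}$ are independent modulo $\ell$ on $G_\infty$, so every $\psi_k$ is zero. ∎

**Lemma 7.** *Let $\psi_1,\dots,\psi_r$ be a basis of $Y[3]$, and let $s\ge r$. There are $y_1,\dots,y_s$, independent in $K^\times/3$, such that:*

- *$\psi_{y_k}=\psi_k$ for $k\le r$;*
- *$m_j\mid v(y_k)$ for every component $j=(v,3)$;*
- *the $3$-parts of all $\{y_i,y_k\}$ vanish.*

*Proof.* We consider only $3$-parts of symbols. Elements of $Z$ have valuations divisible by $3$ away from $3$. By Lemma 1a we can choose representatives $y_1,\dots,y_r$ which are $S$-units, where $S$ is nonempty and consists of the places above $3$, the infinite places, and some $3$-light places.

At finite $u\in S$ we have $M^{G_u}=0$, so each $y_k$ is a local cube. The classes of the $y_k$ therefore lift to $H^1_c(\operatorname{Spec}\mathcal O_S,\mu_3)$. The value $\langle\psi_l,\{y_i,y_k\}\rangle$ is, up to a fixed sign, the trace of the cup product of the three lifts [8, II.3]. It is thus invariant under cyclic permutation. As it is killed by $3$,
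$$\langle\psi_l,\{y_i,y_k\}\rangle+\langle\psi_i,\{y_k,y_l\}\rangle+\langle\psi_k,\{y_l,y_i\}\rangle=0.\tag{7}$$

Suppose the symbols among $y_1,\dots,y_{k-1}$ vanish, and put $A_{il}=\langle\psi_l,\{y_i,y_k\}\rangle$ for $i<k$ and $l\le r$. By (7), $A$ extends to a symmetric $r\times r$ matrix.

Take a new component of type $(3,\rho,e)$ and an element $x$ as in the proof of Lemma 6. By (6), replacing $y_k$ by $y_kx^3$ changes $A_{il}$ by $\pm\rho(y_i)\rho(y_l)/3$ and preserves (7). Since $\rho$ is arbitrary, these changes span the symmetric matrices. So we can make $A=0$, which means $\{y_i,y_k\}\in3W$ for $i<k$. By Lemma 6, multiplying $y_k$ by the cube of a suitable element of $N_I$, for large $I$, makes these symbols vanish. This also preserves (7).

For $k>r$, choose $y_k$ in the finite-index subgroup of $N_I$ on which the symbols with $y_1,\dots,y_{k-1}$ vanish. Lemma 1c allows us to keep the $y_k$ independent. ∎

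**Proof of Theorem 2.** By Lemma 5, $W\subset nK_2(K)$ for all $n$, so $W=\bigcap_n nK_2(K)$ is an invariant of the ring. In case b), $K_3^M(K)\cong(\mathbb Z/2)^{r_1}$ by [1]. The kernel of $a\mapsto\{-1,a\}$ from $K^\times/2$ to $K_2(K)$ has order $2^{r_2+1}$ by [13, Theorem 6.3]. So the conditions are necessary.

For the converse, fix an isomorphism $\omega:W\to W'$. Let $T_I\subset T$ be the subgroup on which $h_j$ is trivial for all $j\notin I$. We equip each matching with an isomorphism $\tau:T_I\to T'_{I'}$ which extends $\omega$, is compatible with the $h_j$, and satisfies $\tau\{a,b\}=\{\theta a,\theta b\}$. The $2$-part of $K_2$ is detected by the principal components, so such matchings preserve relations.

The class to which we apply Lemma 3 consists of the full matchings of this kind with two further properties:

- $Z\subset\Gamma/3$, and $\theta$ induces the isomorphism $Z\to Z'$ determined by $\omega$;
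- in case b), $\theta$ sends the square class of $2$ to the square class of $2$.

The following step will be used repeatedly. It needs neither fullness nor these two properties.

*(A) Let $(\Gamma\times\langle b\rangle,I)$ be a frame. Suppose $\beta\in K'^\times$ satisfies $\delta_{I'}(\beta)\equiv((\varphi_jb)_j,0)\bmod w\Delta_{I'}$, and in case b) also $\beta\notin\Gamma'K'^{\times2}$. Then the matching extends to $b$, with $\theta b\in\beta K'^{\times w}$.*

Indeed, Lemma 1b turns the congruence into an equality. The difference $\tau\{a,b\}-\{\theta a,\beta\}$ is then a homomorphism $\Gamma/\mu\to W'$. Lemma 6, applied to all $\ell$ dividing $|W|$, shows that multiplying $\beta$ by an element of $N_{I'}$ removes it. Lemma 2 then gives purity, as in Step 3.

*(E1).* Given $j$, Lemma 5 provides a new $j'$ whose type corresponds to that of $j$ under $\theta$ and $\omega$. Adjust $x_{j'}$ by an element of $W'$ so that $mx_{j'}=\omega(mx_j)$, and put $\tau x_j=x_{j'}$. Define $\varphi_j$ as before.

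*(E2).* In case a) use (A) with $\beta=1$. In case b), put $m=m_v$ and choose a basis $a_1,\dots,a_s$ of $\Gamma$ modulo $\pm1$ with $a_1\in2K^{\times2}$.

We claim that $\sqrt{a_1},a_2,\dots,a_s$ are independent modulo squares in $L=K(\mu_{4m})$. The quadratic subextensions of $L/K$ come from $-1$ and $\pm2$, which excludes relations not involving $\sqrt{a_1}$. A relation involving $\sqrt{a_1}$ would give $\alpha\in L$ with $\alpha^2\in\sqrt2\,K^\times$. Then the automorphism inverting $\mu_{4m}$ would not commute with one that negates $\sqrt2$, which is absurd.

Thus the Galois group of $L(a_1^{1/m},\dots,a_s^{1/m})$ over $K$ allows any action on $\mu_{4m}$ and on the radicals that is consistent with the action on $\sqrt2$. The same holds for $K'$. So there is a new place $v'$ with $m_{v'}=m$ and $\rho_{v'}\theta=\rho_v$.

Take an $(S(I')\cup\{v'\})$-unit $\beta$ with $v'(\beta)$ odd. In $\prod_{u\in S(I')}K_u'^\times/2$, Hilbert reciprocity for $(a,b)$ and $(\theta a,\beta)$ shows that $(\varphi_ub)_u/\beta$ is orthogonal to $\Gamma'$. By fullness, the image of $\Gamma'$ is that of the $S(I')$-units. This image is its own orthogonal complement, by Poitou–Tate duality and the odd class number. Multiplying $\beta$ by an $S(I')$-unit, we get $\beta\equiv\varphi_ub$ modulo squares for all $u\in S(I)$.

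Define $\varphi_v$ on units through $\rho_v$ and $\rho_{v'}$, and send $b$ to a local element of valuation $v(b)$ in the square class of $\beta$. Now apply (A).

It remains to produce one matching in the class. We start from $\Gamma=\mu$, $I=S_0$, $\tau=\omega$.

In case b), put $U=U_{S_0}/2$. This space has dimension $r_1+r_2+1$, maps onto the signatures, and contains $-1$ and $2$ as independent elements. Pair off the real places of $K$ and $K'$. There is then an isomorphism $U\to U'$ respecting signatures, $-1$ and $2$. By reciprocity it is an isometry between subspaces of $V_{\mathfrak d}$ and $V_{\mathfrak d'}$, which are nondegenerate of equal dimension.

This isometry extends to $\varphi_{\mathfrak d}$, one vector at a time. Suppose it is defined on $X\supset U$, with image $X'$, and let $y\notin X$. The vectors having the required products with $X'$ form a coset of $X'^\perp$. This coset is not contained in $X'$, since otherwise $X^\perp\subset X$ and then $y\in X$. Self-products are automatically right, because $(y,y)=(-1,y)$.

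By Lemmas 1 and 2, we can represent a basis of $U/\langle-1\rangle$ by elements which generate, with $\mu$, a frame with $I=S_0$. Adjoining them by (A) gives a full matching that respects the class of $2$.

In both cases, now apply (E2) with elements $b$ chosen in the same way, until $\Gamma$ has rank $s\ge\dim Z$. The proof of (E2) did not use the condition on $Z$, and $I$ still has no ordinary components.

Let $a_1,\dots,a_s$ be a basis of $\Gamma$ modulo $\mu$. Take $y_k\in K$ and $y_k'\in K'$ from Lemma 7, for bases of $Y[3]$ and $Y'[3]$ corresponding under $\omega$. Choose $e$ congruent to $1$ modulo a high power of $3$ and divisible by a sufficiently divisible integer prime to $3$. Replace $a_k$ by $a_k^{1-e}y_k^e$, and $\theta a_k$ by $(\theta a_k)^{1-e}y_k'^e$.

This leaves unchanged the values of $\delta_I$, the classes modulo $w$-th powers, and the prime-to-$3$ parts of the symbols. The $3$-parts of the symbols become zero on both sides, and the condition on $Z$ now holds. Finally, restore purity one element at a time by Lemma 2 with $d=3w$, using cubes of elements of $N_I$ that have trivial symbols with all $s$ elements, and likewise in $K'$. The resulting matching lies in the class, and Lemma 3 applies. ∎

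**Proof of Corollary 2.** Let $\mathcal L$ be the maximal $2$-extension of $\mathbb Q$ unramified outside $2$, $11$ and $\infty$. Its maximal elementary abelian subextension is $\mathbb Q(\mu_8,\sqrt{-11})$, which has one place above $2$. By Burnside's basis theorem, so does $\mathcal L$.

Hence no number field $K\subset\mathcal L$ has a quadratic extension unramified at all finite places in which the dyadic place splits. So the narrow class group of $\mathcal O_K[1/2]$ has odd order. All local degrees are powers of $2$, and $11$ is the only odd prime that can ramify. It follows that $K$ is admissible whenever $K\cap\mathbb Q(\mu_8)=\mathbb Q$.

This applies to $F=\mathbb Q((-11)^{1/2^k})$, which is totally ramified at $11$. Put $t=2^{k-1}-1$. Choose units $u_1,\dots,u_t$ of $\mathcal O_F[1/2]$ which, together with $-1$ and $2$, are independent modulo squares. For $\epsilon\in\{0,1\}^t$ put
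$$K_\epsilon=F\big(\sqrt2^{\,\epsilon_1}u_1^{1/8},\dots,\sqrt2^{\,\epsilon_t}u_t^{1/8}\big)\subset\mathcal L .$$
This is a many-variable form of a classical example of arithmetic equivalence.

The field $L=F(\mu_8,u_1^{1/8},\dots,u_t^{1/8})$ has Galois group $\mu_8^t\rtimes(\mathbb Z/8)^\times$ over $F$. Each $K_\epsilon$ is the fixed field of a complement $H_\epsilon$, so it is admissible. The cocycle $\sigma\mapsto\sigma\sqrt2/\sqrt2\in\mu_8$ is a coboundary on every cyclic subgroup of $(\mathbb Z/8)^\times$, but not on the whole group. So the $H_\epsilon$ are pairwise non-conjugate and have the same permutation character.

The $K_\epsilon$ therefore have the same signature. For odd $\ell$, their permutation modules over $\mathbb Z_{(\ell)}$ are isomorphic, and by transfer the $\ell$-part of $K_2(\mathcal O_{K_\epsilon})$ is the group of $H_\epsilon$-invariants in that of $K_2(\mathcal O_L)$. As in Perlis's argument for class groups [9], the groups $W(K_\epsilon)$ are all isomorphic. By Theorem 2, so are the Milnor rings.

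The fields $K_\epsilon$ are pairwise non-isomorphic over $F$, and $F$ has at most $2^k$ embeddings in any field. So they fall into at least $2^{t-k}$ isomorphism classes, and this number tends to infinity with $k$. ∎

*Example.* For real quadratic fields, the Birch–Tate formula $|K_2(\mathcal O_K)|=w_2(K)\,\zeta_K(-1)$ is a theorem [15]. For the fields below, $w_2(K)=24$, except that $w_2(\mathbb Q(\sqrt5))=120$.

- For $\mathbb Q(\sqrt3)$, $\mathbb Q(\sqrt5)$ and $\mathbb Q(\sqrt{13})$, the zeta values are $1/6$, $1/30$ and $1/6$, so $W=0$.
- For $\mathbb Q(\sqrt{10})$, $\mathbb Q(\sqrt{11})$ and $\mathbb Q(\sqrt{53})$, the zeta value is $7/6$, so $W\cong\mathbb Z/7$.

All six fields are admissible, so each triple has a single Milnor ring. The second triple shows that the ring does not determine the class number.

*Remark.* Theorem 1 covers every global field, but Theorem 2 does not classify all Milnor rings of global fields. Identity (7) removes a triple cup product only because that product is killed by $3$. When $W$ has a prime divisor $\ell>3$ with $[K(\mu_\ell):K]\le2$, we expect further invariants to appear.
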